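# Sharp bounds on bias amplification by instrumental variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, VanderWeele and Robins (2017) gave sufficient conditions under which adjusting for an instrument does not reduce the confounding bias in estimating the effect of a binary treatment. We determine by how much the bias increases. Let $R^2$ be the fraction of treatment variance explained by the instrument, and put $\rho=R^2/(1-R^2)$. Under a logistic treatment model with monotone confounding of odds-ratio strength at most $\Lambda$, adjustment multiplies the bias by a factor between $1+\rho/\Lambda$ and $1+\Lambda\rho$. This is a special case of a nonparametric theorem, and both constants are sharp. With no bound on confounding and a constant effect, the hypotheses of Ding et al. force a factor of at least $1+\min(f,1-f)\rho$, where $f$ is the treated fraction. This is also sharp. We further characterize the treatment mechanisms that always amplify bias, and give conditions under which adjustment reduces bias.

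## 1. Setting and previous results

Let $A\in\{0,1\}$ be a treatment, $Y(0),Y(1)$ the potential outcomes, and $Y=Y(A)$. The instrument $Z$ takes values in any measurable space. The unmeasured confounder $U$ is real-valued with law $F$. We assume
$$Z\perp U,\qquad \Pr(A=1\mid Z,U)=p(Z,U),\qquad E\{Y(a)\mid A,Z,U\}=m_a(U).$$
We call $p$ the *mechanism*. Put
$$\pi(z)=E\,p(z,U),\quad \Pi=\pi(Z),\quad f=E\,\Pi,\quad \mu_a(z)=E(Y\mid A=a,Z=z),$$
$$R^2=\frac{\operatorname{var}\Pi}{f(1-f)},\qquad \rho=\frac{R^2}{1-R^2}.$$
Throughout, $0<\pi(z)<1$, and $m_a(U)$ and $\mu_a(Z)$ are integrable. Everything may be read conditionally on other measured covariates.

The targets are the average effects on the treated (ATT), on the controls (ATC) and on everyone (ATE). The unadjusted estimand for all three is $E(Y\mid A=1)-E(Y\mid A=0)$. The adjusted estimands are, respectively,
$$E\{Y-\mu_0(Z)\mid A=1\},\qquad E\{\mu_1(Z)-Y\mid A=0\},\qquad E\{\mu_1(Z)-\mu_0(Z)\}.$$
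For a target $t$, let $B_t$ be the unadjusted bias and $B_t^*$ the adjusted bias. When $B_t\ne0$, the *amplification factor* is $K_t=B^*_t/B_t$.

**Linear models.** Bias amplification was established by Bhattacharya and Vogt (2007) and Wooldridge (2016). The former also treat stratification on a strong instrument. In linear models the factor is $1/(1-R^2)=1+\rho$; see Pearl (2010), who also showed that amplification can fail in nonlinear models. Steiner and Kim (2016) and Stokes, Steele and Shrier (2020) develop the least-squares theory further. The least-squares formula does not hold in general for the nonparametrically adjusted estimands above.

**Nonlinear models.** The strongest general results known to me are those of Ding, VanderWeele and Robins (2017), hereafter DVR. Their conclusion is
$$B_t^*\ \ge\ B_t\ \ge\ 0\qquad(t=\mathrm{ATT},\mathrm{ATC},\mathrm{ATE}).\tag{1}$$

- Their Theorem 1 proves (1) for scalar $Z$ when $\pi$, $\Pr(A=1\mid U=u)$, $m_0$ and $m_1$ are nondecreasing and $\mu_0,\mu_1$ are nonincreasing. Their Theorem 4 is a variant that assumes $\operatorname{cov}\{\Pi,\mu_a(Z)\}\le0$ directly.
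- Their Theorems 2, 3, 5 and 6 derive these hypotheses for additive and for multiplicative mechanisms.
- For binary $Z$ and $U$, they observe that two cross-product inequalities suffice.

DVR note that their conditions are only sufficient and that their theory says nothing about magnitude. They leave conditions for the absence of amplification to future work.

**What is new.**

1. Theorem 1 gives a necessary and sufficient condition on the mechanism for (1). It covers logistic, probit and threshold-crossing models. Its sufficiency half extends DVR's binary observation.
2. Theorem 2, the main result, replaces (1) by sharp upper and lower bounds on $K_t$. It allows heterogeneous effects and arbitrary laws of $Z$ and $U$.
3. Theorem 3 sharpens DVR's Theorem 1 under its own hypotheses, with optimal constants, when $U$ is binary or the effect is constant.
4. Theorem 4 gives the conditions for absence of amplification that DVR asked for.

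## 2. Results

Write $q_1=p$ and $q_0=1-p$. Write $z\preceq z'$ if $p(z,u)\le p(z',u)$ for all $u$. Call $p$ *monotone* if every $p(z,\cdot)$ is nondecreasing and any two values of $z$ are comparable under $\preceq$. For $z,z'$ and $u<u'$, define
$$N_a=q_a(z',u)\,q_a(z,u')-q_a(z,u)\,q_a(z',u')\qquad(a=0,1).$$

**Condition (S).** The mechanism $p$ is monotone, and $N_0\ge0$ and $N_1\ge0$ whenever $z\preceq z'$ and $u<u'$.

It is known that such cross-products govern collider bias (Wellman and Henrion, 1993; Shahar and Shahar, 2017; Nguyen, Dafoe and Ogburn, 2019).

### Which mechanisms amplify bias

**Theorem 1.**

(i) If $p$ satisfies (S), then (1) holds for all laws of $Z$ and $U$ and all nondecreasing $m_0,m_1$.

(ii) Conversely, if $0<p<1$ and (1) holds for all such laws and functions, then $p$ satisfies (S). More precisely, suppose every $p(z,\cdot)$ is nondecreasing but (S) fails. Then there are two-point laws for $Z$ and $U$, and a binary outcome with nondecreasing $m_0,m_1$, for which $0\le B^*_{\rm ATE}<B_{\rm ATE}$.

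**Corollary 1.** Let $G$ be a continuous nondecreasing function from an interval into $(0,1)$. Consider the mechanisms $p(z,u)=G\{\beta(z)+\gamma(u)\}$ with $\gamma$ nondecreasing. They all satisfy (S) if and only if $G$ and $1-G$ are both log-concave. Also, every monotone $\{0,1\}$-valued mechanism satisfies (S).

Distribution functions with this property are called bi-log-concave (Dümbgen, Kolesnyk and Wilke, 2017). DVR's two models are $G(s)=s$ and $G(s)=e^s$. Every distribution function with a log-concave density qualifies (Bagnoli and Bergstrom, 2005), so the logistic, probit and complementary log-log links do. Student $t$ links do not, because a log-concave distribution function has an exponentially bounded left tail.

### How much they amplify it

For $0<p<1$, define the relative interactions and the confounding odds ratio
$$J_a=1-\frac{q_a(z,u)\,q_a(z',u')}{q_a(z',u)\,q_a(z,u')},\qquad L_z(u)=\frac{p(z,u)/\{1-p(z,u)\}}{\pi(z)/\{1-\pi(z)\}}.$$
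Note that $J_a$ has the sign of $N_a$. For constants $r,\Lambda\ge1$, consider the conditions
$$J_0\le rJ_1\ \text{ and }\ J_1\le rJ_0\qquad(z\preceq z',\ u<u'),\tag{2}$$
$$\Lambda^{-1}\le L_z(u)\le\Lambda\qquad(\text{all }z,u).\tag{3}$$
Condition (3) is the marginal sensitivity model of Tan (2006). Condition (2) with $r=1$ says that $Z$ and $U$ do not interact on the odds-ratio scale, so $r$ measures departure from the logistic model.

**Theorem 2.** Suppose $0<p<1$, conditions (S), (2) and (3) hold, and $m_0,m_1$ are nondecreasing. Then for $t=\mathrm{ATT},\mathrm{ATC},\mathrm{ATE}$,
$$\Big(1+\frac{\rho}{r\Lambda}\Big)B_t\ \le\ B_t^*\ \le\ (1+r\Lambda\rho)\,B_t.\tag{4}$$
For every target, every $f,R^2\in(0,1)$, every $r\ge1$ and every $\Lambda>1$, neither constant can be improved, even when $Z$, $U$ and $Y$ are binary.

In particular, suppose $\operatorname{logit}p(z,u)=\beta(z)+\gamma(u)$, with $\beta$ arbitrary and $\gamma$ nondecreasing. Then (S) holds and $r=1$, so
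$$1+\rho/\Lambda\ \le\ K_t\ \le\ 1+\Lambda\rho .$$
As $\Lambda\downarrow1$, both bounds tend to the linear factor $1/(1-R^2)$, however strong the instrument is.

For another smooth link $G$, condition (2) holds if $-(\log G)''$ and $-\{\log(1-G)\}''$ are positive and within a factor $r$ of each other on an interval containing the index values. Indeed, $-\log(1-J_1)$ and $-\log(1-J_0)$ are double integrals of these two functions over the same rectangle, and $1-e^{-rx}\le r(1-e^{-x})$ for $x\ge0$. Thus $r$ is finite for a probit model with bounded index.

The next theorem needs neither (2) nor (3). Say that a function $k(z)$ *increases with $\pi$* if $\pi(z)<\pi(z')$ implies $k(z)\le k(z')$. Define *decreases with $\pi$* likewise.

**Theorem 3.** Suppose $\mu_0$ and $\mu_1$ decrease with $\pi$. This holds under the hypotheses of DVR's Theorem 1, and under those of Theorem 1(i) above. Suppose also that $B_{\rm ATE}>0$.

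(i) If $m_a=\alpha_a+b_am$ for one function $m$ and constants $\alpha_a\in\mathbb R$, $b_a>0$, then
$$(K_{\rm ATT}-1)+(K_{\rm ATC}-1)\ \ge\ \rho .$$

(ii) If $m_1-m_0$ is constant, then
$$K_{\rm ATE}\ \ge\ 1+\min(f,1-f)\,\rho .$$

Both bounds are sharp for every $f,R^2\in(0,1)$.

The hypothesis of (i) covers constant differences and constant positive ratios between $m_1$ and $m_0$. It is automatic when $U$ is binary and $m_0,m_1$ are strictly increasing. Some relation between the two arms is needed: a multiplicative mechanism with constant $m_0$ has $B^*_{\rm ATE}=B_{\rm ATE}$, by (5) and (7) below.

### When they reduce it

**Theorem 4.** Let $0<p<1$ be monotone and let $m_0,m_1$ be nondecreasing.

(i) The inequalities $0\le B^*_{\rm ATC}\le B_{\rm ATC}$ hold for all laws of $Z,U$ and all such $m_0,m_1$ if and only if $N_1\le0$ whenever $z\preceq z'$ and $u<u'$. The same is true for the ATT with $N_0$ in place of $N_1$.

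(ii) Suppose $m_1-m_0$ is constant and (3) holds. If $J_0\ge0$ and $f\Lambda J_0+(1-f)J_1\le0$ whenever $z\preceq z'$ and $u<u'$, then $0\le B^*_{\rm ATE}\le B_{\rm ATE}$.

(iii) If $m_1-m_0$ is constant, then $B^*_{\rm ATE}\ge4f(1-f)B_{\rm ATE}$, whatever the interactions. In particular, adjustment cannot reduce this bias when $f=1/2$.

**Examples.** For binary $Z$ and $U$, write $p_{zu}=p(z,u)$.

Case 1 of DVR's Table 1 has $(p_{00},p_{01},p_{10},p_{11})=(0.1,0.2,0.6,0.8)$, with $Z$ and $U$ fair coins. Here $\rho\approx0.448$, $r=21/16$ and $\Lambda=12/7$. DVR's theory gives $K_t\ge1$, while (4) gives approximately $1.20\le K_t\le2.01$. The true factors for the ATT, ATC and ATE are $1.50$, $1.35$ and $1.39$.

For $(p_{00},p_{01},p_{10},p_{11})=(0.01,0.02,0.02,0.08)$, we have $J_1=-1$, $0<J_0<0.06$ and $f\le0.08$, and (3) holds with $\Lambda=4.3$. So the conditions on $p$ in Theorem 4(ii) hold for all laws of $Z$ and $U$.

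## 3. Four lemmas

We repeatedly use Chebyshev's covariance inequality: similarly ordered functions of one random element have nonnegative covariance. It follows from $2\operatorname{cov}(V,W)=E(V-V')(W-W')$, where $(V',W')$ is an independent copy of $(V,W)$.

Put
$$c_a(z)=\operatorname{cov}\{p(z,U),m_a(U)\},\qquad C_a=\operatorname{cov}\{A,m_a(U)\},\qquad D_a=-\operatorname{cov}\{\Pi,\mu_a(Z)\}.$$
Since $Z\perp U$, we have $C_a=E\,c_a(Z)$. The formulas for $B^*_t-B_t$ in the first lemma are DVR's Lemma S9.

**Lemma 1.** We have
$$B_{\rm ATT}=\frac{C_0}{f(1-f)},\quad B^*_{\rm ATT}=\frac{C_0+D_0}{f(1-f)},\quad B_{\rm ATC}=\frac{C_1}{f(1-f)},\quad B^*_{\rm ATC}=\frac{C_1+D_1}{f(1-f)}.\tag{5}$$
Each ATE bias is $f$ times the corresponding ATT bias plus $1-f$ times the ATC bias. Also,
$$B^*_{\rm ATT}=\frac1fE\frac{c_0(Z)}{1-\Pi},\qquad B^*_{\rm ATC}=\frac1{1-f}E\frac{c_1(Z)}{\Pi}.\tag{6}$$
If $m_0$, $m_1$ and every $p(z,\cdot)$ are nondecreasing, all six biases are nonnegative.

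*Proof.* For any integrable $V$,
$$E(V\mid A=1)-E(V\mid A=0)=\frac{\operatorname{cov}(A,V)}{f(1-f)}.$$
With $V=m_0(U)$, the left side is $B_{\rm ATT}$. With $V=\mu_0(Z)$, it is $B_{\rm ATT}-B^*_{\rm ATT}$, and $\operatorname{cov}\{A,\mu_0(Z)\}=-D_0$. This gives (5) for the ATT.

The same identity, conditional on $Z$, gives
$$B^*_{\rm ATT}=E\Big[\frac{c_0(Z)}{\Pi(1-\Pi)}\Bigm|A=1\Big],$$
which is the first formula in (6). The ATC is symmetric, and the statement about the ATE follows by conditioning on $A$. Under the monotonicity assumptions, $c_a\ge0$ by Chebyshev's inequality. ∎

Let $\pi_1=\pi$ and $\pi_0=1-\pi$. The law of $U$ given $A=a$ and $Z=z$ is
$$P_a^z(du)=q_a(z,u)F(du)/\pi_a(z).$$
For an $F$-integrable function $m$ and a pair $z,z'$, put
$$\nu_a(z)=\int m\,dP^z_a,\qquad \Delta_a=\nu_a(z)-\nu_a(z').$$
If $m=m_a$, then $\nu_a=\mu_a$. In that case $\nu_{1-a}$ is the unobserved mean of $Y(a)$ in the opposite arm. The proof of Theorem 2 compares these two functions.

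The next identity is a form of the composition formula of total positivity (Karlin, 1968).

**Lemma 2.** We have
$$\Delta_a=\frac1{\pi_a(z)\pi_a(z')}\iint_{u<u'}\{m(u')-m(u)\}\,N_a\,F(du)F(du').\tag{7}$$
If $0<p<1$, this reads $\Delta_a=I_a(k_a)$, where
$$k_a(u,u')=\mathbf 1(u<u')\{m(u')-m(u)\}J_a,\qquad I_a(k)=\iint k(u,u')\,P_a^{z'}(du)\,P_a^{z}(du').$$

*Proof.* By definition,
$$\pi_a(z)\pi_a(z')\Delta_a=\iint\{m(u')-m(u)\}\,q_a(z',u)\,q_a(z,u')\,F(du)F(du').$$
Exchanging $u$ and $u'$ on the region $u>u'$ gives (7). The second form follows from $N_a=J_a\,q_a(z',u)\,q_a(z,u')$. ∎

**Lemma 3 (comparing the arms).** Suppose $0<p<1$ is monotone, (3) holds, and $m$ is nondecreasing. Fix $z\preceq z'$ and $b\in\{0,1\}$, and suppose $J_b\ge0$ for all $u<u'$. Then
$$I_0(k_b)\le\Lambda I_1(k_b)\qquad\text{and}\qquad I_1(k_b)\le\Lambda I_0(k_b).$$

*Proof.* Write $J_b=1-\ell(u')/\ell(u)$, where $\ell=q_b(z',\cdot)/q_b(z,\cdot)$. The hypothesis says that $\ell$ is nonincreasing. Hence $k_b$ is nonnegative, nonincreasing in $u$ and nondecreasing in $u'$. Define the mixed integral
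$$M=\iint k_b(u,u')\,P_0^{z'}(du)\,P_1^{z}(du').$$

For each instrument value $\zeta$, the density $dP_1^\zeta/dP_0^\zeta=L_\zeta$ is nondecreasing. By Chebyshev's inequality, $P_1^\zeta$ stochastically dominates $P_0^\zeta$. Applying this in the variable $u'$ gives $I_0(k_b)\le M$. Applying it in the variable $u$ gives $I_1(k_b)\le M$.

By (3), $P_1^z\le\Lambda P_0^z$ and $P_0^{z'}\le\Lambda P_1^{z'}$ as measures. Therefore $M\le\Lambda I_0(k_b)$ and $M\le\Lambda I_1(k_b)$. ∎

The last lemma turns such comparisons into bounds involving $\rho$.

**Lemma 4.** Let $m(U)$ and $h(Z)$ be integrable, and put $C=\operatorname{cov}\{A,m(U)\}$. Then
$$\sum_{a=0}^1\Pr(A=a)\operatorname{cov}\{\Pi,(h+\nu_a)(Z)\mid A=a\}=(1-R^2)\big[\operatorname{cov}\{\Pi,h(Z)\}-\rho C\big].\tag{8}$$
Consequently, if $h+\nu_0$ and $h+\nu_1$ both increase with $\pi$, then $\operatorname{cov}\{\Pi,h(Z)\}\ge\rho C$. If both decrease with $\pi$, the reverse inequality holds.

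*Proof.* Let $W=h(Z)+m(U)$. Since $E(W\mid Z,A=a)=(h+\nu_a)(Z)$, the left side of (8) equals $E\operatorname{cov}(\Pi,W\mid A)$.

Regressions on the binary variable $A$ are linear, and $\operatorname{cov}(\Pi,A)=\operatorname{var}\Pi$. The law of total covariance therefore gives
$$E\operatorname{cov}(\Pi,W\mid A)=\operatorname{cov}(\Pi,W)-\frac{\operatorname{cov}(\Pi,A)\operatorname{cov}(A,W)}{f(1-f)}=\operatorname{cov}(\Pi,W)-R^2\operatorname{cov}(A,W).$$
Since $Z\perp U$, we have $\operatorname{cov}(\Pi,W)=\operatorname{cov}\{\Pi,h(Z)\}$. Also, $\operatorname{cov}(A,W)=\operatorname{cov}\{\Pi,h(Z)\}+C$. This proves (8). The inequalities follow from Chebyshev's inequality applied to each term on the left. ∎

## 4. Proofs of the results

### Proof of Theorem 1

(i) If $\pi(z)<\pi(z')$, comparability forces $z\preceq z'$. By (7) with $m=m_a$, the function $\mu_a$ decreases with $\pi$. Hence $D_a\ge0$ for both $a$, and Lemma 1 gives (1).

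(ii) Suppose first that $p(z,u)>p(z,u')$ for some $z$ and some $u<u'$. Concentrate $Z$ at $z$, let $U$ be uniform on $\{u,u'\}$, and take $m_0=m_1=\mathbf 1(\cdot\ge u')$. Then $B_t<0$, so (1) fails.

Now suppose every $p(z,\cdot)$ is nondecreasing and (S) fails. We claim there are $z,z'$, $u<u'$, an arm $a$, and a nondegenerate law on $\{u,u'\}$ such that
$$\pi(z)<\pi(z')\quad\text{and}\quad N_a<0.$$

*Case 1: two instrument values are incomparable.* We can label them so that $p(z',u)<p(z,u)$ and $p(z',u')>p(z,u')$ for some $u<u'$. Then $N_1<0$. Moreover $\pi(z)<\pi(z')$ when the mass at $u'$ is close to one.

*Case 2: $N_a<0$ for some $z\preceq z'$ and $u<u'$.* Then $p(z,\cdot)$ and $p(z',\cdot)$ differ at $u$ or at $u'$. So every nondegenerate law on $\{u,u'\}$ gives $\pi(z)<\pi(z')$.

This proves the claim. Let $Z$ be uniform on $\{z,z'\}$, and set $Y(a)=\mathbf 1(U\ge u')$ and $Y(1-a)=0$. By (7), $\mu_a(z)<\mu_a(z')$. Thus $D_a<0=D_{1-a}$, and Lemma 1 gives $0\le B^*_{\rm ATE}<B_{\rm ATE}$. ∎

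### Proof of Corollary 1

Put $G_1=G$ and $G_0=1-G$. Condition (S) holds for all the stated mechanisms exactly when
$$G_a(s+b)\,G_a(s+c)\ge G_a(s)\,G_a(s+b+c)$$
for both $a$ and all $b,c\ge0$ with the arguments in the domain. Concavity of $\log G_a$ implies this inequality. Conversely, taking $b=c$ gives midpoint concavity of $\log G_a$, and continuity then gives concavity.

Now let $p$ be monotone and $\{0,1\}$-valued, and take $z\preceq z'$ and $u<u'$. If $q_a(z,u)q_a(z',u')=0$, then $N_a\ge0$. Otherwise $p(z,u)=p(z',u')$. Monotonicity then makes all four values of $p$ equal, so $N_a=0$. ∎

### Proof of the bounds in Theorem 2

Put $H=r\Lambda$. Fix an arm $a$ and take $m=m_a$, so that $\nu_a=\mu_a$ and $C=C_a$.

Let $\pi(z)<\pi(z')$, so that $z\preceq z'$. By (S) and (7), $\Delta_0,\Delta_1\ge0$. For either $b$, condition (2) and Lemma 3 give
$$\Delta_{1-b}=I_{1-b}(k_{1-b})\le r\,I_{1-b}(k_b)\le r\Lambda\,I_b(k_b)=H\Delta_b.$$
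Since $H\ge1$, it follows that
$$\Delta_a/H\le\Delta_b\le H\Delta_a\qquad(b=0,1).$$

Take $h=-H\mu_a$. The increment of $h+\nu_b$ from $z$ to $z'$ is $H\Delta_a-\Delta_b\ge0$ for both $b$. Lemma 4 gives $HD_a\ge\rho C_a$.

Take instead $h=-\mu_a/H$. The increment is now $\Delta_a/H-\Delta_b\le0$ for both $b$. Lemma 4 gives $D_a/H\le\rho C_a$.

Hence
$$\rho\,C_a/H\ \le\ D_a\ \le\ H\rho\,C_a\qquad(a=0,1),\tag{9}$$
and Lemma 1 gives (4). ∎

### Proof of the bounds in Theorem 3

(i) Here $\mu_a=\alpha_a+b_a\nu_a$, so $\nu_0$ and $\nu_1$ decrease with $\pi$. Also $C_a=b_aC$, and $C>0$ because $B_{\rm ATE}>0$.

Take $h=-\nu_0-\nu_1$. Then $h+\nu_a=-\nu_{1-a}$ increases with $\pi$ for both $a$. Lemma 4 gives
$$D_0/b_0+D_1/b_1\ge\rho C.$$
Dividing by $C$ gives $D_0/C_0+D_1/C_1\ge\rho$. By (5), this is the claim.

(ii) Now $C_0=C_1$, so $K_{\rm ATE}=fK_{\rm ATT}+(1-f)K_{\rm ATC}$. Both $K_{\rm ATT}-1$ and $K_{\rm ATC}-1$ are nonnegative, because $D_a\ge0$. The claim follows from (i). ∎

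### Sharpness in Theorems 2 and 3

**The instrument.** Fix $f,R^2\in(0,1)$ and put $\sigma^2=R^2f(1-f)$. For small $x>0$, let $y=f+\sigma^2/(f-x)$. As $x\downarrow0$, $y$ tends to $f+R^2(1-f)<1$. Let $Z$ be binary with
$$\pi(0)=x,\qquad\pi(1)=y,\qquad\Pr(Z=1)=\frac{f-x}{y-x}.$$
Then $\Pi$ has mean $f$ and variance $\sigma^2$. Let $U$ be binary, take $m(u)=u$, and use the pair $(z,z')=(0,1)$.

Because $Z$ is binary, $\nu_a(Z)$ is affine in $\Pi$ with slope $-\Delta_a/(y-x)$. Put
$$\tilde D_a=-\operatorname{cov}\{\Pi,\nu_a(Z)\}=\frac{\sigma^2\Delta_a}{y-x}.$$
This equals $D_a$ whenever $m_a=m$. Identity (8) with $h=0$ becomes
$$\rho C=w_0\tilde D_0+w_1\tilde D_1,\qquad w_a=\frac{\Pr(A=a)\operatorname{var}(\Pi\mid A=a)}{(1-R^2)\sigma^2}.\tag{10}$$
The weights sum to one, since $E\operatorname{var}(\Pi\mid A)=(1-R^2)\sigma^2$. With $f$ and $R^2$ fixed, they depend only on $x$. Since $\Pr(Z=0\mid A=1)\le x/f$, we have $w_1\to0$ as $x\downarrow0$.

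We also use the symmetry $(A,Z,U,Y)\mapsto(1-A,1-Z,1-U,1-Y)$. It preserves our hypotheses and the values of $R^2$, $r$ and $\Lambda$. It exchanges the ATT with the ATC, and $f$ with $1-f$.

**Theorem 3.** Let $U$ be a fair coin and $Y(0)=Y(1)=U$. Take $p(z,u)=\pi(z)\{1+\varepsilon(2u-1)\}$ with $\varepsilon>0$ small. This multiplicative mechanism satisfies (S) and DVR's hypotheses. It has $C>0$ and $N_1=0$, so $D_1=0$. By (10),
$$K_{\rm ATC}=1,\qquad K_{\rm ATT}=1+\rho/w_0,\qquad K_{\rm ATE}=1+f\rho/w_0.$$
Letting $x\downarrow0$ shows that (i) is sharp, and that (ii) is sharp for $f\le1/2$. The symmetry handles $f>1/2$.

**Theorem 2.** Let $\Pr(U=1)=\eta\in(0,1)$. For $\lambda_0,\lambda_1\in[1,\Lambda]$, define $p_{z0}$ and $p_{z1}$ by
$$\frac{p_{z1}}{1-p_{z1}}=\lambda_z\frac{p_{z0}}{1-p_{z0}},\qquad(1-\eta)p_{z0}+\eta p_{z1}=\pi(z).$$
The solution is unique and continuous in $\lambda_z$. Since $p_{z0}\le\pi(z)\le p_{z1}$, condition (3) holds. Take $x$ so small that $\Lambda^2x/(1-x)<y/(1-y)$. Then $p_{0u}<p_{1u}$ for both $u$, so $p$ is monotone.

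Direct expansion gives
$$(1-p_{00})N_1+p_{00}N_0=(p_{10}-p_{00})(p_{01}-p_{00}).\tag{11}$$
So if $\lambda_0>1$ and $J_0$ is a positive multiple of $J_1$, then both are positive. In that case (S) holds, and Lemma 2 gives
$$\theta:=\frac{\Delta_1}{\Delta_0}=\frac{J_1}{J_0}\,L_1(0)\,L_0(1).$$
At $\lambda_0=\lambda_1=\Lambda$ we have $J_0=J_1$, and both are positive by (11). We now make $\theta$ approach each of $H=r\Lambda$ and $1/H$.

- Keep $\lambda_0=\Lambda$. At $\lambda_1=1$ we have $J_0<0<J_1$. By continuity, for each $\eta$ some $\lambda_1\in(1,\Lambda]$ gives $J_1=rJ_0$. Then (S) and (2) hold. As $\eta\to0$, $p_{z0}\to\pi(z)$ for both $z$. Hence $L_1(0)\to1$ and $L_0(1)\to\Lambda$, so $\theta\to H$.

- Keep $\lambda_1=\Lambda$. At $\lambda_0=1$ we have $J_1<0<J_0$. By continuity, for each $\eta$ some $\lambda_0\in(1,\Lambda]$ gives $J_0=rJ_1$. Again (S) and (2) hold. As $\eta\to1$, $p_{z1}\to\pi(z)$ for both $z$. Hence $L_1(0)\to1/\Lambda$ and $L_0(1)\to1$, so $\theta\to1/H$.

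Take $Y(1)=U$ and $Y(0)=0$. By Lemma 1 and (10),
$$K_{\rm ATE}=K_{\rm ATC}=1+\frac{\rho\,\theta}{w_0+w_1\theta}.$$
Let $\theta\to H^{\pm1}$ and then $x\downarrow0$. The limits are $1+\rho H^{\pm1}$, which are the constants in (4). The symmetry gives the same conclusion for the ATT. ∎

### Proof of Theorem 4

All the biases are nonnegative by Lemma 1.

(i) If $N_1\le0$ throughout, (7) shows that $\mu_1$ increases with $\pi$. So $D_1\le0$, and $B^*_{\rm ATC}\le B_{\rm ATC}$ by (5).

Conversely, suppose $N_1>0$ for some $z\preceq z'$ and $u<u'$. Take uniform laws on these pairs and $m_1=\mathbf 1(\cdot\ge u')$. Then $\pi(z)<\pi(z')$, and (7) gives $\mu_1(z)>\mu_1(z')$. So $D_1>0$ and $B^*_{\rm ATC}>B_{\rm ATC}$. The proof for the ATT is the same.

(ii) Take $m=m_0$, so that each $\mu_a-\nu_a$ is constant. For $z\preceq z'$, Lemmas 2 and 3 give
$$f\Delta_0+(1-f)\Delta_1\le I_1\{f\Lambda k_0+(1-f)k_1\}\le0.$$
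So $f\mu_0+(1-f)\mu_1$ increases with $\pi$, and therefore $fD_0+(1-f)D_1\le0$. Lemma 1 completes the proof.

(iii) Here $c_0=c_1\ge0$. By (6) and the bound $\Pi(1-\Pi)\le1/4$,
$$B^*_{\rm ATE}=E\frac{c_0(Z)}{\Pi(1-\Pi)}\ge4C_0=4f(1-f)B_{\rm ATE}.\qquad∎$$

## 5. Extensions and scope

**General confounders.** The quantities $C_a$ and $D_a$ depend only on the law of $(Z,A,Y(a))$. Theorem 1(i) and inequality (9) were proved one arm at a time, so a different scalar confounder may be used in each arm.

In particular, if $Z\perp Y(a)$, we may take $U=Y(a)$ in arm $a$. Then $m_a(u)=u$ is automatically increasing, and the hypotheses concern only $\Pr\{A=1\mid Z,Y(a)\}$. DVR's proofs of their Theorems 5 and 6 show that, with $\Pi$ as the instrument, this mechanism is monotone and either additive or multiplicative. Those settings therefore fall under (S) as well.

If a vector confounder affects treatment through a scalar index, we may take $U$ to be that index and $m_a(U)=E\{Y(a)\mid U\}$. No claim is made for confounding that lacks such a monotone scalar description, beyond what Theorem 3 states.

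**Imperfect instruments.** Theorem 2 also gives a nonlinear version of Pearl's (2010) comparison for a covariate that affects the outcome directly.

**Corollary 2.** Keep the hypotheses of Theorem 2, but let
$$E\{Y(a)\mid A,Z,U\}=m_a(U)+d_a(Z),$$
with $d_a(Z)$ integrable. The unadjusted ATE bias is $B^U+B^Z$, where
$$B^U=\frac{C_0}{1-f}+\frac{C_1}{f},\qquad B^Z=\frac{\operatorname{cov}\{\Pi,d_0(Z)\}}{1-f}+\frac{\operatorname{cov}\{\Pi,d_1(Z)\}}{f}.$$
Suppose $B^Z\ge0$. Then adjusting for $Z$ increases the absolute bias if $B^Z<\rho B^U/(r\Lambda)$, and decreases it if $B^Z>r\Lambda\rho B^U$.

*Proof.* The formula for the unadjusted bias follows as in Lemma 1. The terms $d_a$ shift the adjusted estimand and the true effect by the same amount, $E\{d_1(Z)-d_0(Z)\}$. The adjusted bias is therefore the same as when $d_0=d_1=0$. By (4), it lies between $\{1+\rho/(r\Lambda)\}B^U$ and $(1+r\Lambda\rho)B^U$. Comparing these nonnegative bounds with $B^U+B^Z$ gives the result. ∎
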